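\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\Reals}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Measurement Threshold of the Interval-Passing Algorithm for Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we determine how many measurements the interval-passing algorithm (IPA) needs when the measurement matrix is chosen optimally. For a nonnegative signal of length $n$ with a random support of size $k$, the answer is $(6/\pi^2+o(1))\,k\ln(n/k)$ whenever $k$ and $n/k$ tend to infinity. The threshold is attained by sparse binary spatially coupled matrices, in $O(\ln k)$ iterations and with a failure probability that is exponentially small in $k$. The constant $6/\pi^2\approx0.608$ improves on the constant $2.08$ known for counter braids, and on the Donoho--Tanner constant $2$ for $\ell_1$-minimization with Gaussian matrices. Conversely, we prove that below the threshold every nonnegative matrix recovers only an exponentially small fraction of the supports, whatever its degrees and cycles and however many iterations are performed. In other words, almost every $k$-set then contains a nonempty termatiko set. The converse extends to every decoder that peels off the support by observing which residual measurements vanish. Finally, we show that termatiko distance larger than $k$ takes $\Theta(k\ln(n/k))$ rows, and we bound the gain from adding redundant rows.
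\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{C}{ompressed} sensing \cite{can05,don06} asks for the recovery of a vector of length $n$ with at most $k$ nonzero entries from $m$ linear measurements. For long signals it is attractive to use a sparse matrix and an iterative decoder, as is done with low-density parity-check (LDPC) codes. On the erasure channel, the theory of such decoders rests on two facts: stopping sets describe the failures on a given graph, and well-chosen graphs reach capacity. This work supplies a counterpart of the second fact for interval passing. Here the limit is imposed by the decoder, since linear programming recovers every nonnegative $k$-sparse signal from $2k+1$ suitably chosen real measurements \cite{dt05}.

The interval-passing algorithm (IPA) is due to Chandar \emph{et al.} \cite{cha10}, who showed that it succeeds on expander graphs with $O(k\ln(n/k))$ measurement nodes. Ravanmehr \emph{et al.} \cite{RDVD12} adapted it to nonnegative real matrices. Yakimenka and Rosnes \cite{YR18} characterized its failures through \emph{termatiko sets}, noted that it includes the decoder for counter braids \cite{lu08}, and left the design of good matrices for future work. For signals with $\epsilon n$ nonzero entries, Lu \emph{et al.} \cite{lu08b} proved that $2.08\,\epsilon\ln(1/\epsilon)+O(\epsilon)$ measurements per entry suffice. This is close to the rate $(2+o(1))\,\epsilon\ln(1/\epsilon)$, as $\epsilon\to0$, of $\ell_1$-minimization with Gaussian matrices \cite{dt09}. Rosnes and Graell i Amat \cite{ros18} found by density evolution that spatial coupling improves the thresholds of counter braids, and Habib and Kliewer \cite{hab18} optimized coupled matrices against small termatiko sets. These results concern particular matrices or ensembles. To our knowledge, no lower bound of order $k\ln(n/k)$ was known for arbitrary matrices.

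In this work, we show that the optimal number of measurements for a random support is
\begin{equation}\label{eq:main}
m=\Big(\frac{6}{\pi^2}+o(1)\Big)\,k\ln\frac nk
\end{equation}
as $k\to\infty$ and $n/k\to\infty$, at arbitrary relative speeds. Thus, the IPA can extract $\pi^2/6$ nats, or about $2.37$ bits, of information on the support from each measurement, and no more. Theorem~\ref{thm:ach} gives matrices that attain \eqref{eq:main}. Theorem~\ref{thm:conv}, which is the main part of the work, is a nonasymptotic strong converse for all nonnegative matrices.

Several ideas have relatives elsewhere. Decoding a coupled design block by block, with a clean-up step based on expansion, was used for group testing by Coja-Oghlan \emph{et al.} \cite{coj21}. Converses for all group testing designs \cite{ald19,mcm25} count the items that are disguised by the defective set, and thus concern what is here only the first iteration. The constant $\pi^2/6$ occurs in the work of Wolf \emph{et al.} \cite{wolf84} on write-once memories whose previous content is known to neither the encoder nor the decoder. Read backwards, a run of the IPA resembles a sequence of writes to such a memory. However, those writes are independent and have a fixed order, whereas the order in which the IPA resolves a support depends on the whole support. Specifying an order can take about $k\ln k$ nats, which may far exceed the entropy of the support. Most of our proof serves to avoid this cost.

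The paper proceeds as follows. Section~\ref{sec:notation} fixes notation and describes the IPA as an operation on sets. The construction is given in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:cons} derives \eqref{eq:main} and its consequences for counter braids, the termatiko distance, and redundant rows. Section~\ref{sec:conclu} concludes.

\section{Notation and Background}\label{sec:notation}

In this section, we define the algorithm and restate the failure criterion of \cite{YR18} in the form that we need.

\subsection{Notation}
Let $[n]=\{1,\dotsc,n\}$. Entropy $\Ent$ and mutual information $\MI$ are measured in nats. Throughout, $1\le k<n$ and
\[
L=\ln(n/k),\qquad f(\lambda)=-\ln(1-e^{-\lambda}).
\]
The function $f$ is positive and decreasing on $(0,\infty)$, and
\begin{equation}\label{eq:zeta}
\int_0^\infty f(\lambda)\,d\lambda=\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}{6}.
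\end{equation}

\subsection{Tanner Graph Representation}
A matrix $A=(a_{cv})\in\Reals_{\ge0}^{m\times n}$ has variable nodes $V=[n]$ and measurement nodes $C=[m]$, where $c$ and $v$ are adjacent if $a_{cv}>0$. We write $\N(\cdot)$ for the neighborhood of a node or of a set of nodes. For $R\subseteq V$, let
\begin{align*}
\Gamma(R)&=\{v\in V:\N(v)\subseteq\N(R\setminus\{v\})\},\\
\Phi(R)&=R\cap\Gamma(\Gamma(R)).
\end{align*}
Both maps preserve inclusion.

\subsection{Interval-Passing Algorithm}
Let $\vec x\in\Reals^n_{\ge0}$ and $\vec y=A\vec x$. The IPA starts from $\mu_v^{(0)}=0$ and $M_v^{(0)}=\min_{c\in\N(v)}y_c/a_{cv}$. For $\ell\ge1$ it computes
\begin{align*}
\mu_v^{(\ell)}&=\max_{c\in\N(v)}\frac1{a_{cv}}\Big(y_c-\sum_{u\ne v}a_{cu}M_u^{(\ell-1)}\Big)_+,\\
M_v^{(\ell)}&=\min_{c\in\N(v)}\frac1{a_{cv}}\Big(y_c-\sum_{u\ne v}a_{cu}\mu_u^{(\ell-1)}\Big),
\end{align*}
where the sums run over neighbors of $c$, and $(t)_+=\max\{t,0\}$. An isolated variable node keeps the bounds $0$ and $\infty$. By induction, $\mu^{(\ell)}_v\le x_v\le M^{(\ell)}_v$. We say that the IPA \emph{recovers} $\vec x$ if $\mu_v^{(\ell)}=x_v$ for all $v$ at some finite iteration $\ell$.

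The next lemma reformulates results of \cite{YR18}.

\begin{lemma}\label{lem:sets}
Let $X=\supp(\vec x)$ and $j\ge1$. The set of nodes whose lower bound is inexact at iteration $2j-1$, or at iteration $2j$, is $\Phi^j(X)$.
\end{lemma}
\begin{IEEEproof}
Let $T_\ell=\{v:\mu_v^{(\ell)}<x_v\}$ and $W_\ell=\{v:M_v^{(\ell)}>x_v\}$. The upper bound that $c$ offers to $v$ is inexact precisely when another neighbor of $c$ has an inexact lower bound. The lower bound that $c$ offers to $v$ is inexact precisely when $x_v>0$ and another neighbor of $c$ has an inexact upper bound. Hence, $T_0=X$, $W_0=\Gamma(X)$, and
\[
W_\ell=\Gamma(T_{\ell-1}),\qquad T_\ell=X\cap\Gamma(W_{\ell-1}).
\]
Thus, $T_{2j-1}=T_{2j}=R_j$, where $R_0=X$ and $R_{j+1}=X\cap\Gamma^2(R_j)$. By monotonicity $R_{j+1}\subseteq R_j$, so $R_{j+1}=\Phi(R_j)$.
\end{IEEEproof}

We call $X$ \emph{recoverable} if $\Phi^j(X)=\varnothing$ for some $j$. The IPA recovers a signal if and only if its support is recoverable, whatever the nonzero values are. Subsets of recoverable sets are recoverable. The termatiko sets of \cite{YR18} are the fixed points of $\Phi$, and $X$ is recoverable if and only if it contains no nonempty one. The \emph{termatiko distance} $h_{\min}$ is the least size of a nonempty termatiko set.

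We denote by $\sigma(A,k)$ the fraction of the $k$-subsets of $V$ that are recoverable. It is nonincreasing in $k$, and it equals $1$ if and only if $h_{\min}>k$.

\section{Spatially Coupled Measurement Matrices}\label{sec:ach}

In this section, we construct matrices that attain \eqref{eq:main}. A coupled random part makes almost all upper bounds in one block of $V$ exact. A small expander then finishes that block, which lightens the measurements seen by the next one.

\subsection{Expander Matrices}
The following lemma is essentially the argument of \cite{cha10}.

\begin{lemma}\label{lem:exp}
There is an absolute constant $K_0$ with the following property. For every integer $1\le g\le n/2$, there is a binary matrix with $n$ columns, at most $K_0g\ln(en/g)$ rows, and column-weight at most $K_0\ln(en/g)$, such that $|\Gamma(W)|\le|W|/2$ whenever $|W|\le g$.
\end{lemma}
\begin{IEEEproof}
Within these bounds there is a matrix of constant column-weight $d$ such that $|\N(S)|\ge\frac34d|S|$ for all $S\subseteq V$ with $|S|\le2g$ \cite[Ch.~13]{fou13}. Let $T\subseteq\Gamma(W)$ with $|T|\le g$. Then $\N(W\cup T)=\N(W)$. Moreover, every neighbor of a node in $T\cap W$ has at least two neighbors in $W$. Therefore,
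\[
\tfrac34d\,(|W|+|T\setminus W|)\le|\N(W)|\le d\,(|W|-\tfrac12|T\cap W|),
\]
and so $|T|\le|W|/2$. In particular $|T|=g$ is impossible, so we may take $T=\Gamma(W)$.
\end{IEEEproof}

\subsection{Construction and Analysis}

\begin{thm}\label{thm:ach}
For every $\delta>0$ there is a constant $K$ such that, for all $k\ge K$ and $n\ge Kk$, some binary matrix $A$ with $n$ columns and at most $(6/\pi^2+\delta)kL$ rows has the following properties.
\begin{enumerate}
\item All but a fraction $e^{-k/K}$ of the supports of size $k$ are recovered within $K\ln k$ iterations.
\item Every column has weight at most $KL$.
\item The termatiko distance is larger than $k/K$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Fix a small $\zeta>0$. By \eqref{eq:zeta}, there are $\theta>0$ and an integer $w$ such that
\[
\Sigma\triangleq\theta\sum_{s=1}^wf(s\theta)\ge\frac{\pi^2/6}{1+\zeta}.
\]
Fix an integer $b\ge w/\zeta$, and then a constant $\gamma>0$ that is small in terms of $\zeta,\theta,w,b$. Below, $k$ and $n/k$ are large in terms of all these constants. Put $k_0=(1+\zeta)k/b$ and
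\[
q=\Big\lceil\frac{k_0}\theta\Big\rceil+1,\quad r=\Big\lceil\frac{(1+\zeta)\theta L}{\Sigma}\Big\rceil,\quad g=\lceil\gamma k\rceil.
\]
Note that $(1-1/q)^{k_0}\ge e^{-\theta}$.

{\flushleft\emph{The Matrix.}}

Split $V$ into blocks $V_1,\dotsc,V_b$ whose sizes differ by at most one, and let $V_i=\varnothing$ for $i\notin[b]$. For $2-w\le j\le b$, the $j$-th \emph{window} is $V_j\cup\dotsb\cup V_{j+w-1}$. For each window, choose $r$ uniformly random maps from the window to $[q]$, all independently. Each map contributes $q$ rows, the indicators of its fibers. Finally, for each $i\in[b]$, append a copy of the matrix of Lemma~\ref{lem:exp} in which the columns outside $V_i$ are set to zero.

The column-weights are at most $wr+K_0\ln(en/g)=O(L)$. The number of rows is at most
\begin{multline*}
(b+w)rq+bK_0g\ln(en/g)\\
\le\Big((1+\zeta)^4\frac6{\pi^2}+bK_0\gamma+o(1)\Big)kL,
\end{multline*}
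which is as claimed if $\zeta$ and $\gamma$ are small enough. The appended rows ensure that, for every $W\subseteq V$ and $i\in[b]$,
\begin{equation}\label{eq:halve}
|W\cap V_i|\le g\ \Longrightarrow\ |\Gamma(W)\cap V_i|\le\tfrac12|W\cap V_i|.
\end{equation}
Since $\Phi^j(R)\subseteq\Gamma^{2j}(R)$, all sets of size at most $g$ are recoverable. This proves the third property.

{\flushleft\emph{A Sufficient Condition for Recovery.}}

For a support $X$, let $X_i=X\cap(V_i\cup\dotsb\cup V_b)$ and $D_i=V_i\cap\Gamma(X_i)$. Suppose that $|D_i|<g$ for all $i$. If $R\subseteq X_i$, then $|\Gamma(R)\cap V_i|<g$. Repeated use of \eqref{eq:halve} shows that $\Phi^j(R)$ avoids $V_i$ for some $j=O(\ln k)$, and hence lies in $X_{i+1}$. By induction on $i$ and Lemma~\ref{lem:sets}, $X$ is recovered in $O(b\ln k)$ iterations.

{\flushleft\emph{The Probability of Failure.}}

Let $X$ be a uniformly random $k$-set. By Hoeffding's inequality for sampling without replacement \cite{hoe63}, we have $|X\cap V_i|\le k_0$ for all $i$, except with probability at most $b\exp(-\zeta^2k/(2b^2))$. Fix such an $X$, an index $i$, and a set $Z\subseteq V_i$ of size $g$. We bound the probability, over the random maps, that $Z\subseteq D_i$.

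For $s\in[w]$, window $i-w+s$ contains $V_i$ and at most $sk_0$ elements of $X_i$. Consider one of its maps. If $Z\subseteq D_i$, then each $v\in Z$ shares its value with an element of $X_i\setminus\{v\}$. Expose the values on $Z$ one at a time, and let $\rho$ count those that repeat an earlier one. At least $g-2\rho$ values are taken exactly once on $Z$, and each of them must also be taken on $X_i\setminus Z$.

A given value is taken on $X_i\setminus Z$ with probability at most $\varphi_s=1-e^{-s\theta}$. When balls are thrown independently into bins, the probability that several given bins are all occupied is at most the product of the individual probabilities \cite{dub98}. Furthermore, each exposure is a repetition with conditional probability at most $g/q$. The required event for this map therefore has probability at most
\[
\E\,\varphi_s^{\,g-2\rho}\le\varphi_s^{\,g}\Big(1+\frac{g}{q\varphi_1^2}\Big)^{g}.
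\]
Multiplying over the $wr$ independent maps gives
\[
\frac1g\ln\PP\{Z\subseteq D_i\}\le-\frac{r\Sigma}\theta+\frac{wrg}{q\varphi_1^2}\le-\Big(1+\frac{3\zeta}4\Big)L.
\]
The last step holds for small $\gamma$, since $r=O(L)$ and $g/q=O(\gamma)$ with implied constants that do not depend on $\gamma$. There are at most $\exp(g(L+\ln(e/\gamma)))$ choices of $Z$. Thus,
\[
\PP\{|D_i|\ge g\}\le e^{-\zeta gL/2}.
\]
Altogether, the sufficient condition fails with probability at most $e^{-k/K}$ for a suitable $K$. Some choice of the maps does at least as well as the average.
\end{IEEEproof}

\begin{example}
For fixed $w$ and $\theta$, the same proof gives any leading constant larger than $1/\Sigma$. Without coupling ($w=1$, $\theta=\ln2$) this is $1/\ln^22\approx2.08$, the constant of \cite{lu08b}. With $w=2$ and $\theta=1/2$ it is already below $1.44$.
\end{example}

\section{A Lower Bound for All Measurement Matrices}\label{sec:conv}

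In this section, we prove the converse. Section~\ref{sec:peel} reduces it to a statement about a wider class of decoders. Section~\ref{sec:private} removes the decoding order from the problem, and Sections~\ref{sec:explore} and~\ref{sec:ghost} estimate the entropies that remain. The pieces are combined in Section~\ref{sec:final}.

We use the function
\[
\psi(t)=t\ln(1+m/t)+m\ln(1+t/m),\qquad\psi(0)=0.
\]
It is increasing and concave, it is at most $t\ln(e(1+m/t))$, and $\binom{m+t}{t}\le e^{\psi(t)}$ for integers $t\ge0$.

\subsection{Peelable Families}\label{sec:peel}

\begin{define}
A family $\F$ of $k$-subsets of $V$ is \emph{peelable} if one deterministic procedure does the following for every $X\in\F$. Starting from $R=X$ and until $R$ is empty, it is shown $\N(R)$ and names an element of $R$, which is then deleted from $R$. Its only information on $X$ consists of the sets shown so far.
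\end{define}

Such a procedure sees which measurements vanish once the entries already found have been subtracted. Its complexity is unrestricted.

\begin{lemma}\label{lem:peel}
The recoverable $k$-sets can be partitioned into at most $e^{\psi(k)}$ peelable families.
\end{lemma}
\begin{IEEEproof}
Let $K_c(R)=\{u\in\N(c):\N(u)\subseteq\N(R)\}$. This set is determined by $\N(R)$, grows with $R$, and contains $R\cap\N(c)$.

If $R$ is nonempty and recoverable, there is a node $v\in R\setminus\Gamma(\Gamma(R))$. Some $c\in\N(v)$ then has no neighbor in $\Gamma(R)\setminus\{v\}$. An element of $K_c(R)\setminus R$ would be such a neighbor, so $K_c(R)=R\cap\N(c)\neq\varnothing$. Starting from a recoverable $k$-set $X$ and deleting such sets repeatedly, we obtain distinct nodes $c_1,\dotsc,c_p$ and a partition of $X$ into nonempty parts $B_1,\dotsc,B_p$ with
\[
B_i=K_{c_i}(B_i\cup\dotsb\cup B_p).
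\]
Put $z_{c_i}=|B_i|$, and $z_c=0$ for all other $c$. The entries of $\vec z$ sum to $k$, so there are at most $\binom{m+k}k$ possible vectors $\vec z$.

The sets $X$ with a given $\vec z$ are peeled as follows. Take the least unused $c$ with $|K_c(R)|=z_c>0$, mark it as used, name the elements of this set $K_c(R)$ in increasing order, and repeat. To see that this works, suppose that $R$ is the union of the parts $B_i$ with $c_i$ unused. For the least such $i$, monotonicity gives $K_{c_i}(R)=B_i$, so a suitable $c$ exists. For every such $i$ we have $K_{c_i}(R)\supseteq B_i$, so the set selected is one of the remaining parts.
\end{IEEEproof}

\subsection{Private Sets}\label{sec:private}

The \emph{private sets} of a list $N_1,\dotsc,N_t$ of subsets of $C$ are $P_i=N_i\setminus(N_1\cup\dotsb\cup N_{i-1})$. For $J\subseteq[t]$, write $N_J=\bigcup_{j\in J}N_j$, and call $J$ \emph{closed} if $N_J=\bigcup_{j\in J}P_j$. The empty set is closed.

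\begin{lemma}\label{lem:private}
Let $J\ne[t]$ be closed. Then some $i\notin J$ satisfies $|N_i\setminus N_J|\le|P_i|$. For every such $i$, we have $P_i=N_i\setminus N_J$, and $J\cup\{i\}$ is closed. Consequently, over all orderings of a fixed indexed family of $t$ subsets of $C$, the indexed family of private sets takes at most $e^{\psi(t)}$ values.
\end{lemma}
\begin{IEEEproof}
The least $i\notin J$ satisfies $N_i\setminus N_J\subseteq P_i$. Since private sets are disjoint and $J$ is closed, $P_i\subseteq N_i\setminus N_J$ for every $i\notin J$. The inequality of sizes thus forces equality of the sets, and then $N_{J\cup\{i\}}=N_J\cup P_i$. Starting from $J=\varnothing$, we can therefore reconstruct the private sets from their sizes, without knowing the ordering. The sizes sum to at most $m$, which leaves at most $\binom{m+t}t$ possibilities.
\end{IEEEproof}

Fix a nonempty peelable family $\F$ and a procedure for it, and let $X$ be uniform on $\F$. Put $Y=\N(X)$. For $v\in X$, let
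\[
P_v=\N(R)\setminus\N(R\setminus\{v\}),
\]
where $R$ is the set that remains just before $v$ is deleted. These are the private sets of $(\N(v))_{v\in X}$, listed in the reverse order of deletion. They are functions of $X$.

Let $u_1,\dotsc,u_k$ be a uniformly random enumeration of $X$, unrelated to the order of deletion. For $0\le s\le k$, put
\[
S_s=\{u_1,\dotsc,u_s\},\quad\Pi_s=(P_v)_{v\in S_s},\quad H_s=\Ent(\Pi_s\mid S_s).
\]
The next lemma is a leave-one-out argument, in the spirit of \cite{han78,hlw94}.

\begin{lemma}\label{lem:loo}
For $1\le s\le k$,
\[
\ln|\F|\le\ln\binom n{s-1}+\Ent(Y)+H_{s-1}+\frac{k-s+1}sH_s.
\]
\end{lemma}
\begin{IEEEproof}
For each $v\in V$, let $p(\cdot\mid v)$ be a distribution on subsets of $C$, and fix $Y_0\subseteq C$. Run the procedure starting from $Y_0$. Whenever it names a node $v$, draw a set from $p(\cdot\mid v)$ and remove it from the set shown. Abort if the procedure is undefined. A set $X'\in\F$ with $\N(X')=Y_0$ is the output with probability at least $\prod_{v\in X'}p(P_v(X')\mid v)$. Hence,
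\begin{equation}\label{eq:kraft}
\sum_{X'\in\F:\,\N(X')=Y_0}\ \prod_{v\in X'}p(P_v(X')\mid v)\le1.
\end{equation}

Let $U=(S_{s-1},\Pi_{s-1})$. Given $U$, choose $p(\cdot\mid v)$ as follows. For $v\in S_{s-1}$, it is the point mass at the set $P_v$ recorded in $U$. Otherwise, it is the conditional law of $P_{u_s}$ given $U$ and $u_s=v$ (and arbitrary if this event has probability zero). Given $X$ and $U$, the node $u_s$ is uniform on $X\setminus S_{s-1}$. By \eqref{eq:kraft} and Gibbs' inequality,
\begin{align*}
\Ent(X\mid U,Y)&\le-\E\sum_{v\in X}\ln p(P_v\mid v)\\
&=(k-s+1)\,\Ent(P_{u_s}\mid U,u_s).
\end{align*}
Given $S_s=S$, the node $u_s$ is uniform on $S$ and independent of $X$. Thus, $\Ent(P_{u_s}\mid U,u_s)$ is the average over $S$ of
\[
\frac1s\sum_{v\in S}\Ent\big(P_v\mid(P_u)_{u\in S\setminus\{v\}},\,S_s=S\big).
\]
By the chain rule, the sum is at most $\Ent(\Pi_s\mid S_s=S)$, so $\Ent(P_{u_s}\mid U,u_s)\le H_s/s$. The lemma follows from $\Ent(X)\le\Ent(U)+\Ent(Y)+\Ent(X\mid U,Y)$ and $\Ent(U)\le\ln\binom n{s-1}+H_{s-1}$.
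\end{IEEEproof}

\subsection{Exploring the Support}\label{sec:explore}

The quantities in Lemma~\ref{lem:loo} depend on the order of deletion only through the private sets. We now replace that order by another one, which has the same private sets and which arises from asking yes/no questions about $X$.

Let $\mathcal E=V\times\{0,\dotsc,m\}$ and $\widetilde X=\{(v,|P_v|):v\in X\}$. We maintain a set $J\subseteq X$ of \emph{found} nodes, initially empty. At time $t=1,2,\dotsc$, we query the lexicographically first pair $e_t=(v_t,a_t)\in\mathcal E$ that has not been queried before and satisfies
\[
|\N(v_t)\setminus\N(J)|\le a_t.
\]
The answer $\xi_t$ is $1$ if $e_t\in\widetilde X$, and $0$ otherwise. If $\xi_t=1$, we add $v_t$ to $J$. We stop when $|J|=k$.

By Lemma~\ref{lem:private}, the set $J$ stays closed, and some pair in $\widetilde X$ is eligible as long as $J\ne X$. Hence, each $v\in X$ is found, at a time $t_v\le|\mathcal E|$. The same lemma shows that
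\begin{equation}\label{eq:first}
c\in P_v\iff v\text{ is the first found neighbor of }c.
\end{equation}

The pair $e_t$ is determined by the earlier answers. Define
\begin{align*}
\nu_t&=\PP\{\xi_t=1\mid\xi_1,\dotsc,\xi_{t-1}\},\\
\Lambda_c(t)&=\sum_{t'\le t:\ c\in\N(v_{t'})}\nu_{t'},
\end{align*}
and write $\Lambda_c(\infty)$ for the final value of $\Lambda_c$. For every fixed function $\phi$ on $\mathcal E$,
\begin{equation}\label{eq:comp}
\E\sum_t\nu_t\,\phi(e_t)=\E\sum_{e\in\widetilde X}\phi(e).
\end{equation}
In particular, $\E\sum_t\nu_t=k$.

For $v\in X$ and $c\in\N(v)$, we will predict the event $c\in P_v$ with probability $e^{-\Lambda_c(t_v)}$. Note that $\Lambda_c(t_v)\ge\nu_{t_v}>0$. The logarithmic loss of this prediction is
\[
\omega(c,v)=\begin{cases}\Lambda_c(t_v),&c\in P_v,\\ f(\Lambda_c(t_v)),&c\notin P_v.\end{cases}
\]
To account for $Y$, we also put
\[
\omega(c)=\begin{cases}\Lambda_c(\infty)+1,&c\notin Y,\\ e^{-\Lambda_c(\infty)},&c\in Y.\end{cases}
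\]
All these losses are nonnegative functions of $X$. Let
\[
\alpha=\E\sum_{v\in X}\sum_{c\in\N(v)}\omega(c,v),\qquad\beta=\E\sum_{c\in C}\omega(c).
\]

\begin{lemma}\label{lem:pot}
We have $\alpha+\beta\le\pi^2m/6$.
\end{lemma}
\begin{IEEEproof}
The proof is a supermartingale argument for a single measurement node, and it is given in the appendix.
\end{IEEEproof}

\subsection{Ghost Samples}\label{sec:ghost}

The predictions above depend on $X$, so they do not bound $H_s$ directly. We estimate them from auxiliary samples that reveal little about $X$.

Let $\nu(e)=\nu_t$ if $e=e_t$, and $\nu(e)=0$ if $e$ is never queried. A \emph{ghost sample} is a random multiset $G$ on $\mathcal E$ in which, given $X$, the multiplicities are independent and Poisson with means $\nu(e)$. A copy of $e_t$ in $G$ is called a \emph{ghost}. It has time $t$ and neighborhood $\N(v_t)$. Note that $G$ records only the multiplicities, and not the times. We have $\E|G|=k$. Put
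\[
D=k(L+1)-\ln|\F|,
\]
which is nonnegative since $\binom nk\le(en/k)^k$.

\begin{lemma}\label{lem:ghost}
We have $\MI(X;G)\le D+\psi(k)$.
\end{lemma}
\begin{IEEEproof}
The answers $\xi_t$ and the set $X$ determine each other. A bit with mean $\nu$ has entropy at most $\nu\ln(e/\nu)$, so the chain rule gives
\[
\E\sum_e\nu(e)\ln\nu(e)\le k-\ln|\F|.
\]
Define the deterministic means
\[
\bar\nu(v,a)=\frac kn\cdot\frac k{m+k}\Big(\frac m{m+k}\Big)^a,
\]
whose sum over $\mathcal E$ is at most $k$. By \eqref{eq:comp} and $\sum_{v\in X}|P_v|\le m$,
\[
\E\sum_e\nu(e)\ln\frac1{\bar\nu(e)}\le kL+\psi(k).
\]
The mutual information is at most the expected divergence of the conditional law of $G$ from any fixed law. Taking independent Poisson multiplicities with means $\bar\nu(e)$ as that law, we get
\begin{align*}
\MI(X;G)&\le\E\sum_e\Big(\nu(e)\ln\frac{\nu(e)}{\bar\nu(e)}-\nu(e)+\bar\nu(e)\Big)\\
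&\le k-\ln|\F|+kL+\psi(k),
\end{align*}
as claimed.
\end{IEEEproof}

\begin{lemma}\label{lem:Hs}
Let $B\ge1$ be an integer, and put
\[
\Delta=\frac mB+B\big(D+4\psi(k)\big).
\]
Then $H_s\le\alpha s/k+\Delta$ for $0\le s\le k$, and $\Ent(Y)\le\beta+\Delta$.
\end{lemma}
\begin{IEEEproof}
Write $S=S_s$. Let $\vec G=(G_1,\dotsc,G_B)$ consist of ghost samples that, given $X$, are independent of each other and of $S$. By conditional independence and Lemma~\ref{lem:ghost},
\begin{equation}\label{eq:mi}
\MI(X,S;\vec G)=\MI(X;\vec G)\le B(D+\psi(k)).
\end{equation}

We need one fact on binomial variables. Let $Z$ be binomial with parameters $B$ and $u>0$, and put $\hat u=(Z+1)/(B+2)$. Then $\E[1/(Z+1)]\le1/((B+1)u)$. Jensen's inequality, applied to $Z$ and (if $u<1$) to $B-Z$, gives
\begin{equation}\label{eq:laplace}
\begin{aligned}
\E[-\ln\hat u]&\le-\ln u+1/B,\\
\E[-\ln(1-\hat u)]&\le-\ln(1-u)+1/B.
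\end{aligned}
\end{equation}

{\flushleft\emph{The Bound on $H_s$.}}

List the nodes of $S$ by their times $t_v$, and let $Q_0$ be the family, indexed by $S$, of the private sets of their neighborhoods. For $j\in[B]$, define $Q_j$ in the same way for the disjoint union of $S$ and the ghosts of $G_j$. Here, the copies of a pair are numbered, and they are listed in numerical order, \emph{before} the node of $S$ with the same time if there is one. Given $S$ and $G_j$, the indexed family of neighborhoods is known. By Lemma~\ref{lem:private} and the concavity of $\psi$,
\[
\Ent(Q_j\mid S,G_j)\le\E\,\psi(s+|G_j|)\le\psi(2k)\le2\psi(k).
\]
Similarly, $\Ent(Q_0\mid S)\le\psi(k)$. With $\vec Q=(Q_0,\dotsc,Q_B)$ and \eqref{eq:mi}, we obtain
\begin{align}
H_s&\le\MI(\Pi_s;\vec G\mid S)+\Ent(\vec Q\mid S,\vec G)+\Ent(\Pi_s\mid S,\vec G,\vec Q)\notag\\
&\le B(D+4\psi(k))+\Ent(\Pi_s\mid S,\vec G,\vec Q).\label{eq:split}
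\end{align}

For $c\in\N(S)$, let $v(c)$ be the earliest neighbor of $c$ in $S$. It can be read off from $Q_0$. By \eqref{eq:first}, $v(c)$ is the only node $v\in S$ for which $c\in P_v$ is possible. To specify $\Pi_s$, it thus remains to state for each $c\in\N(S)$ whether $c\in P_{v(c)}$.

Let $Z_c$ be the number of $j\in[B]$ such that $c$ lies in the private set of $v(c)$ in $Q_j$. This is a function of $(S,\vec G,\vec Q)$. An index $j$ is counted exactly when $G_j$ has no ghost adjacent to $c$ with time at most $t_{v(c)}$. Hence, given $X$ and $S$, the variable $Z_c$ is binomial with parameters $B$ and $\exp(-\Lambda_c(t_{v(c)}))$.

Apply Gibbs' inequality with the product distribution that gives probability $(Z_c+1)/(B+2)$ to the statement $c\in P_{v(c)}$. The truth of each statement is fixed by $X$ and $S$, so \eqref{eq:laplace} yields
\begin{align*}
\Ent(\Pi_s\mid S,\vec G,\vec Q)&\le\frac mB+\E\sum_{c\in\N(S)}\omega(c,v(c))\\
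&\le\frac mB+\E\sum_{v\in S}\sum_{c\in\N(v)}\omega(c,v).
\end{align*}
The last expectation equals $\alpha s/k$, because $S$ is a uniform $s$-subset of $X$. Together with \eqref{eq:split}, this proves the first claim.

{\flushleft\emph{The Bound on $\Ent(Y)$.}}

Now let $Z_c$ be the number of $j$ such that $G_j$ has no ghost adjacent to $c$. Given $X$, it is binomial with parameters $B$ and $u=e^{-\Lambda_c(\infty)}$. Give probability $\hat u/2$ to the statement $c\notin Y$, where $\hat u=(Z_c+1)/(B+2)$. If the statement is true, then by \eqref{eq:laplace} the expected loss given $X$ is at most $\Lambda_c(\infty)+\ln2+1/B$. If it is false, the loss is $-\ln(1-\hat u/2)\le\hat u$, whose expectation is at most $u+1/B$. Thus, $\Ent(Y\mid\vec G)\le\beta+m/B$, and the second claim follows from \eqref{eq:mi}.
\end{IEEEproof}

\subsection{The Converse}\label{sec:final}

In the next two theorems, $\eta$ is any number with
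\begin{equation}\label{eq:eta}
0<\eta\le1\quad\text{and}\quad\eta^4L\ge\ln(e(1+L)).
\end{equation}
Every fixed $\eta\in(0,1]$ is admissible once $n/k$ is large enough.

\begin{thm}\label{thm:peel}
Suppose that a matrix with $m$ rows has a peelable family $\F$ of $k$-sets with $\ln|\F|\ge(1-2\eta^4)kL$. Then
\[
m\ge\frac6{\pi^2}(1-50\eta)\,kL.
\]
\end{thm}
\begin{IEEEproof}
Insert Lemma~\ref{lem:Hs} into Lemma~\ref{lem:loo}. The coefficient of $\alpha$ is $(s-1)/k+(k-s+1)/k=1$, and that of $\Delta$ is at most $3k/s$. By Lemma~\ref{lem:pot},
\begin{equation}\label{eq:master}
\ln|\F|\le\frac{\pi^2}6m+\ln\binom n{s-1}+\frac{3k}s\Delta.
\end{equation}
We may assume that $m\le kL$. By \eqref{eq:eta}, both $k$ and $\psi(k)$ are then at most $\eta^4kL$, and $D\le3\eta^4kL$. Take $s=\lceil\eta k\rceil$ and $B=\lceil\eta^{-2}\rceil\le2\eta^{-2}$. Then $\Delta\le15\eta^2kL$, so the last term of \eqref{eq:master} is at most $45\eta kL$. Furthermore, $s-1<\eta k$ and $1/\eta\le L$, so
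\[
\ln\binom n{s-1}\le\eta k\big(L+\ln(e/\eta)\big)\le2\eta kL.
\]
It follows that $\pi^2m/6\ge(1-2\eta^4-47\eta)kL$.
\end{IEEEproof}

\begin{thm}\label{thm:conv}
Every matrix $A\in\Reals_{\ge0}^{m\times n}$ with
\[
m<\frac6{\pi^2}(1-50\eta)\,k\ln\frac nk
\]
satisfies $\sigma(A,k)<(k/n)^{\eta^4k}$.
\end{thm}
\begin{IEEEproof}
Suppose not. Since $\binom nk\ge e^{kL}$, Lemma~\ref{lem:peel} gives a peelable family with $\ln|\F|\ge(1-\eta^4)kL-\psi(k)$. As $m\le kL$, we have $\psi(k)\le\eta^4kL$. This contradicts Theorem~\ref{thm:peel}.
\end{IEEEproof}

\section{Consequences}\label{sec:cons}

In this section, we combine the two bounds and apply them to the design questions considered in \cite{YR18}.

\subsection{The Threshold}

\begin{thm}\label{thm:main}
Fix $p\in(0,1)$. As $k\to\infty$ and $n/k\to\infty$, the least number of rows of a nonnegative matrix $A$ with $n$ columns and $\sigma(A,k)\ge p$ is
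\[
\Big(\frac6{\pi^2}+o(1)\Big)\,k\ln\frac nk.
\]
The same holds if $A$ is required to be binary.
\end{thm}
\begin{IEEEproof}
Apply Theorems~\ref{thm:ach} and~\ref{thm:conv} with arbitrarily small fixed $\delta$ and $\eta$.
\end{IEEEproof}

In the analysis of single-layer counter braids \cite{lu08b,ros18}, each entry is nonzero independently with a fixed probability $\epsilon$, and $n\to\infty$. Let $R^*(\epsilon)$ be the infimum of $\limsup m/n$ over all sequences of matrices for which the IPA then succeeds with probability tending to one.

\begin{cor}
As $\epsilon\to0$, $R^*(\epsilon)=(6/\pi^2+o(1))\,\epsilon\ln(1/\epsilon)$.
\end{cor}
\begin{IEEEproof}
With probability tending to one, the size of the support lies between $k_-=\lfloor\epsilon n-n^{2/3}\rfloor$ and $k_+=\lceil\epsilon n+n^{2/3}\rceil$. The success probability thus lies between $\sigma(A,k_+)-o(1)$ and $\sigma(A,k_-)+o(1)$. Now apply Theorems~\ref{thm:ach} and~\ref{thm:conv}, whose probability bounds tend to zero for fixed small $\epsilon$.
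\end{IEEEproof}

\subsection{Termatiko Distance}

\begin{cor}
As $n/k\to\infty$, every nonnegative matrix with $n$ columns and $h_{\min}>k$ has at least $(6/\pi^2-o(1))kL$ rows. The least possible number of rows is $\Theta(kL)$.
\end{cor}
\begin{IEEEproof}
Such a matrix has $\sigma(A,k)=1$, so Theorem~\ref{thm:conv} applies. The upper bound is Lemma~\ref{lem:exp} with $g=k$.
\end{IEEEproof}

Hence, the expander matrices of \cite{cha10} are optimal for the termatiko distance, up to a constant factor in the number of rows.

\subsection{Adding Redundant Rows}

It was proposed in \cite{YR18} to append linear combinations of the rows, provided that their entries are nonnegative. The number of measurements actually taken is then the rank of the extended matrix. Theorem~\ref{thm:conv} bounds the total number of rows, and the next result bounds the rank.

\begin{cor}
There are absolute constants $c_0,K_1>0$ such that the following holds for $n\ge K_1k$. If $A\in\Reals_{\ge0}^{m\times n}$ has rank $\varrho$ and $\sigma(A,k)\ge1/2$, then
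\[
\varrho\ln(em/\varrho)\ge c_0\,k\ln(n/k).
\]
\end{cor}
\begin{IEEEproof}
Put $\tau=\varrho\ln(em/\varrho)$. All signals with a given recoverable support have distinct measurement vectors, so $k\le\varrho$. Hence, $\psi(k)\le\psi(\varrho)\le2\tau$.

Take the largest family given by Lemma~\ref{lem:peel}. While one of its members is peeled, the sets $C\setminus\N(R)$ form an increasing chain. Choose $\varrho$ rows that form a basis of the row space and that include a spanning subset of each set in the chain. Then $C\setminus\N(R)$ consists exactly of the rows spanned by the basis rows that vanish on $R$. The members that share a basis therefore form a peelable family for the corresponding submatrix with $\varrho$ rows.

There are at most $\binom m\varrho\le e^\tau$ bases, so one such family has $\ln|\F|\ge kL-\ln2-3\tau\ge kL-4\tau$. Let $\eta=1/100$ and $c_0=\eta^4/2$. If $\tau<c_0kL$, then Theorem~\ref{thm:peel} gives $\varrho\ge3kL/\pi^2$, which contradicts $\varrho\le\tau$.
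\end{IEEEproof}

Thus, reducing the number of measurements to $kL/t$, for large $t$, takes $e^{\Omega(t)}$ redundant rows per measurement.

\section{Conclusion}\label{sec:conclu}

In this work, we have shown that the measurement threshold of the IPA over all nonnegative matrices is $(6/\pi^2)\,k\ln(n/k)$, to first order, in the whole range $k\to\infty$, $n/k\to\infty$. Sparse binary coupled matrices attain it in logarithmically many iterations. It cannot be improved by irregular degrees, algebraic structure, more iterations, or any other rule for peeling from the zero pattern of the residual measurements. We have also determined the order of the number of rows needed for a prescribed termatiko distance. The leading constant in that worst-case problem, and the exact value of $R^*(\epsilon)$ for fixed $\epsilon$, remain open.

\section*{Appendix\\Proof of Lemma~\ref{lem:pot}}

For $\lambda\ge0$, define
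\begin{align*}
F_1(\lambda)&=\int_\lambda^\infty f(x)\,dx=\sum_{j\ge1}\frac{e^{-j\lambda}}{j^2},\\
F_0(\lambda)&=\lambda+1+\sum_{j\ge1}\frac{e^{-j\lambda}}{j^2(j+1)}.
\end{align*}
The function $F_0$ is convex, and termwise differentiation gives
\begin{equation}\label{eq:ode}
F_0(\lambda)-F_0'(\lambda)=\lambda+F_1(\lambda).
\end{equation}
Since $\frac1{j^2(j+1)}=\frac1{j^2}-\frac1{j(j+1)}$, we also have $F_0(0)=\pi^2/6$.

Fix $c\in C$, and call $c$ \emph{covered} once one of its neighbors has been found. Let $\Omega_t$ be the sum of the losses $\omega(c,v)$ over the neighbors $v$ found up to time $t$, plus $F_1(\Lambda_c(t))$ if $c$ is covered after time $t$, or plus $F_0(\Lambda_c(t))$ if it is not. Then $\Omega_0=\pi^2/6$. We show that $\Omega_t$ is a supermartingale with respect to the answers.

A query with $c\notin\N(v_t)$ or $\nu_t=0$ changes nothing. For any other query, put $\lambda=\Lambda_c(t-1)$, $\nu=\nu_t$, and $\lambda'=\lambda+\nu$. These numbers are determined by the earlier answers.
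\begin{itemize}
\item Suppose that $c$ is already covered. By \eqref{eq:first}, a positive answer incurs the loss $f(\lambda')$. The expected increment is
\[
\nu f(\lambda')+F_1(\lambda')-F_1(\lambda),
\]
which is at most zero because $f$ is decreasing.
\item Suppose that $c$ is not yet covered. By \eqref{eq:first}, a positive answer incurs the loss $\lambda'$ and covers $c$. By \eqref{eq:ode}, the expected increment is
\begin{multline*}
\nu\big(\lambda'+F_1(\lambda')\big)+(1-\nu)F_0(\lambda')-F_0(\lambda)\\
=F_0(\lambda')-\nu F_0'(\lambda')-F_0(\lambda),
\end{multline*}
which is at most zero because $F_0$ is convex.
\end{itemize}

The exploration stops after at most $|\mathcal E|$ queries. Since $F_0(\lambda)\ge\lambda+1$ and $F_1(\lambda)\ge e^{-\lambda}$, the final value of $\Omega_t$ is at least $\omega(c)+\sum_{v\in X\cap\N(c)}\omega(c,v)$. By optional stopping, the expectation of this quantity is at most $\pi^2/6$. Summing over $c\in C$ proves the lemma.\hfill\IEEEQED

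\end{document}
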